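\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}[subsection]
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\lk}{\operatorname{lk}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Spheres of codimension two]
{Spheres of codimension two whose multiple points cannot be removed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In codimension at least three, multiple point obstructions of bounded order decide whether a map is homotopic to an embedding. We show that this fails for 3-spheres in 5-manifolds, and for all odd-dimensional spheres of dimension at least three in codimension two. For every $k$ there is a map of a sphere into the product of a lens space and a torus on which the Goodwillie--Weiss obstructions of order at most $k$ vanish, although no nonzero multiple of it is homotopic to an embedding, even a wild one.

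The proof also determines which classes in $\pi_n$ contain embedded spheres, for all manifolds with geometry $S^n\times\mathbb E^2$ or $S^n\times\mathbb H^2$. For 3-spheres, the first of the new obstructions is a linking number modulo 3.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
When is a map $f\colon V^n\to N^d$ of a closed manifold homotopic to an embedding? The question goes back to Whitney \cite{Wh}; see \cite[Question 3.1]{Ko} for a recent account. Haefliger \cite{Ha} and Hatcher and Quinn \cite{HQ} proved that for $2d\ge 3n+3$ the double points carry the only obstruction. Outside this range, configurations of more than two points must be considered. Weiss \cite{W} arranged the resulting obstructions in a tower, whose $k^{\rm th}$ stage involves at most $k$ points of $V$. By theorems of Goodwillie, Klein and Weiss \cite{GW,GK}, if $d-n\ge3$ then one stage, depending only on $n$ and $d$, decides the question.

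Codimension two is different. For 2-spheres in 4-manifolds there are the obstructions of Kervaire and Milnor \cite{KM} and the higher order intersections of Schneiderman and Teichner \cite{ST}. In even dimensions $n\ge4$, Cappell and Shaneson \cite{CS} found homotopy equivalences of non-simply connected manifolds which are not homotopic to embeddings of codimension two.

The next case after 2-spheres is that of 3-spheres in 5-manifolds. Here the usual way to produce higher order obstructions, by attaching handles to a link with nonzero Milnor invariants, is not available: these invariants vanish for links of 2-spheres in $S^4$. Hughes and Melvin \cite{HM} and Ekholm \cite{E} studied obstructions to \emph{regular} homotopy in $\R^5$, which disappear when arbitrary homotopies are allowed. A secondary 2-primary obstruction occurs in the relative problem of concordance \cite{Sto,KlM}, and embedded spheres in $S^2\times S^3$ are studied in \cite[Section 9]{J}. This leaves the following problem.
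\begin{quote}
\emph{Is a map $S^3\to N^5$ homotopic to an embedding when its double point obstruction vanishes? If not, do the obstructions up to some fixed order suffice?}
\end{quote}
Theorem~\ref{thmmain} answers both questions in the negative. We know of no earlier counterexample even to the first one.

The examples are coverings $S^n\to L$ of lens spaces, followed by the inclusion of $L$ in $L\times\R^2$. It is classical that such a covering has no \emph{fiberwise} embedding in $L\times\R^2$, since braid groups are torsion free; see \cite{CC,Han,Me} for the fiberwise problem. An arbitrary embedded sphere gives no braid. As in the theory of string links \cite{HL}, we use instead the nilpotent quotients of the group of a complement, which are controlled by Stallings' theorem \cite{St}. The resulting obstruction, Theorem~\ref{thmBU}, does not depend on the degree of the sphere. It leads to a complete answer to Whitney's question for spheres in manifolds with a product geometry, Theorem~\ref{thmgeom}.

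We do not obtain a criterion for arbitrary 5-manifolds, and the manifold in Theorem~\ref{thmmain} depends on $k$. Theorem~\ref{thmnil} shows that, in one fixed manifold, nilpotent quotients of arbitrarily high class are needed. We do not prove the corresponding statement for the stages of the tower.

\section{Main results}
\noindent
This section contains the statements. Manifolds and covering maps are smooth. A \emph{topological embedding} of a closed manifold is an injective continuous map, and no local flatness is assumed. Homology has integer coefficients. The letter $p$ denotes a prime and $\nu$ the $p$-adic valuation. The lower central series of a group $\Gamma$ is written $\Gamma_1=\Gamma$, $\Gamma_{j+1}=[\Gamma,\Gamma_j]$.

\subsection{Obstructions of bounded order}\label{secorder}
\noindent
Let $\mathcal O_k$ be the poset of open subsets of $V$ which are diffeomorphic to a disjoint union of at most $k$ open balls. The $k^{\rm th}$ stage of the Goodwillie--Weiss tower is
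$$
T_k\Emb(V,N)=\holim_{U\in\mathcal O_k}\Emb(U,N).
$$
For $k\ge1$, the same construction applied to the functor $\Map(-,N)$ gives back $\Map(V,N)$ up to weak equivalence \cite{W}. We say that $f\colon V\to N$ is \emph{unobstructed to order $k$} if its homotopy class lies in the image of
$$
\pi_0T_k\Emb(V,N)\to\pi_0\Map(V,N).
$$
A smooth embedding is unobstructed to every order. The case $k=2$ is Haefliger's double point condition, see \cite{GKW}.

\begin{thm}\label{thmmain}
Let $n\ge3$ be odd, let $p>k\ge1$, and let $L$ be an $n$-dimensional lens space with fundamental group $\Z_p$. The universal covering
$$
f\colon S^n\to L\subset L\times T^2
$$
is unobstructed to order $k$. No nonzero multiple of $[f]\in\pi_n(L\times T^2)$ contains a topological embedding.
\end{thm}
\noindent
The proof is given in Section~\ref{pfmain}. The first assertion is a case of the following theorem, which is proved in Section~\ref{pfTk}.

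\begin{thm}\label{thmTk}
Let $q\colon X\to M$ be a finite regular covering of closed manifolds with deck group $G$. If every prime divisor of $|G|$ exceeds $k$, then $X\to M\subset M\times\R^2$ is unobstructed to order $k$.
\end{thm}

\subsection{Submanifolds disjoint from their translates}
\noindent
Let $X$ be a closed connected oriented $n$-manifold. A homeomorphism of $X$ acts on $X\times\R^2$ through the first factor. The \emph{degree} of a closed oriented $n$-manifold $V\subset X\times\R^2$ is the degree of its projection to $X$.

\begin{thm}\label{thmBU}
Let a finite group $G$ act on $X$, where $n\ge2$. Let $V\subset X\times\R^2$ be a topologically embedded closed connected $n$-manifold with $H_1(V)=0$ and nonzero degree. If every translate $gV$ is equal to $V$ or disjoint from $V$, then $V$ is $G$-invariant.
\end{thm}

\begin{cor}\label{corcov}
Let $q\colon V\to M$ be a covering of degree greater than one between closed connected $n$-manifolds, $n\ge2$. Assume either that $\pi_1(M)$ is finite, or that $q$ is regular and $H_1(V)=0$. Then $q$ is not homotopic in $M\times\R^2$ to a topological embedding.
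\end{cor}
\noindent
Both statements are proved in Section~\ref{pfBU}. The torus knots in $S^1\times\R^2$, multiplied by any closed manifold, show that a hypothesis on the fundamental group is needed.

Let $P$ be the Euclidean or the hyperbolic plane. Let $\Pi$ be a discrete subgroup of $\Isom(S^n)\times\Isom(P)$ acting freely, and put $N=(S^n\times P)/\Pi$. For $n\ge2$ we have $\pi_n(N)\cong\Z$.

\begin{thm}\label{thmgeom}
Let $n\ge2$. If $\Pi\to\Isom(P)$ is injective, then every element of $\pi_n(N)$ contains a smooth embedding. Otherwise, every topological embedding $S^n\to N$ is null-homotopic.
\end{thm}
\noindent
For example, the 4-manifold $\R P^2\times T^2$ contains no essential embedded 2-sphere. The proof is given in Section~\ref{pfgeom}.

\subsection{Nilpotent approximations to spheres}
\noindent
Let $\Z_p$ act on $X$ and let $V\subset X\times\R^2$ be disjoint from its other translates. In Section~\ref{secgroup} we associate a group $\Gamma$ to the complement of the translates. We call $V$ \emph{$m$-spherical} if $\Gamma/\Gamma_{m+1}$ is the free nilpotent group of class $m$ on $p$ generators. Spheres have this property for all $m$. The next theorem shows that no single $m$ would suffice for the proof of Theorem~\ref{thmBU}.

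\begin{thm}\label{thmnil}
Let $\Z_p$ act smoothly and freely on $X$, where $n\ge2$. For every $m\ge1$ there is a smooth closed connected oriented $n$-manifold $V\subset X\times\R^2$ of nonzero degree which is disjoint from its other translates and $m$-spherical. The degree of any such $V$ is divisible by each power of $p$ not exceeding $m$.
\end{thm}
\noindent
The proof is given in Section~\ref{pfnil}.

\subsection{A linking number modulo three}
\noindent
For 3-spheres and elements of order three there is an obstruction which can be read off from the double curves, in any target. Let $Y$ be an oriented 5-manifold with a fixed point free diffeomorphism $g$ of order three. For instance, $Y$ may be the universal cover of $N$ and $g\in\pi_1(N)$. For a generic map $f\colon S^3\to Y$, the preimages of $gf(S^3)$ and $g^2f(S^3)$ are disjoint 1-cycles in $S^3$. Let $\lambda_g(f)\in\Z_3$ be their linking number modulo 3.

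\begin{thm}\label{thmlk}
The residue $\lambda_g(f)$ depends only on the homotopy class of $f$. It vanishes if the projection of $f$ to $Y/\langle g\rangle$ is homotopic to a topological embedding. It equals $\pm1$ for the lift of the covering $S^3\to L(3,1)\subset L(3,1)\times\R^2$.
\end{thm}
\noindent
This is an equivariant form of the invariant of Ekholm \cite{E}, who showed that a linking number of the double curve of an immersion $S^3\to\R^5$ changes by 3 at a triple point. The proof is given in Section~\ref{seclk}.

\section{Free nilpotent groups with a cyclic symmetry}
\noindent
This section contains the algebra. Let $F$ be the free group on $x_0,\dots,x_{p-1}$ and let $\sigma$ be the automorphism $x_i\mapsto x_{i+1}$, with indices modulo $p$. We use the following standard facts \cite[Chapter 5]{MKS}: the groups $F_j/F_{j+1}$ are torsion free, and the Magnus expansion $x_i\mapsto1+X_i$ takes $F_{m+1}$ to series of the form $1+(\text{terms of degree}>m)$. Recall also that a surjective endomorphism of a finitely generated nilpotent group is injective.

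\subsection{Invariant elements}
\noindent
If $\sigma(y)\equiv y$ modulo $F_2$, then all generators have the same exponent sum in $y$. We denote it by $e(y)$.

\begin{lma}\label{lmafix}
Let $m\ge1$. If $\sigma(y)\equiv y$ modulo $F_{m+1}$ and $e=e(y)\ne0$, then $m<p^{\nu(e)+1}$.
\end{lma}
\begin{proof}
Put $s=p^{\nu(e)}$ and suppose that $ps\le m$. Let $c_w$ be the coefficient of the word $w$ in the Magnus expansion of $y$. Then $c_{\sigma w}=c_w$ for words of length at most $m$.

Let $S$ be the set of words in which every letter occurs exactly $s$ times. When the variables are allowed to commute, the expansion of $y$ becomes $\prod_i(1+X_i)^e$. Hence
$$
\sum_{w\in S}c_w=\binom es^{p}.
$$
The group $\langle\sigma\rangle$ acts freely on $S$, since its nontrivial elements change the first letter. The sum is therefore divisible by $p$. But $(1+X)^e\equiv(1+X^s)^{e/s}$ modulo $p$, so $\binom es\equiv e/s\not\equiv0$. This is a contradiction.
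\end{proof}

\begin{rmk}
Lemma~\ref{lmafix} is an effective form of a case of the known description of fixed points of automorphisms of order $p$ of free pro-$p$ groups \cite{Sch}. For $e=1$ it is related to the absence of torsion in homotopy braid groups \cite{Gr}.
\end{rmk}

\begin{lma}\label{lmaexist}
For every $m\ge1$ there is $y\in F$ with $\sigma(y)\equiv y$ modulo $F_{m+1}$ and $e(y)\ne0$.
\end{lma}
\begin{proof}
The group $F/F_{m+1}$ embeds in its rational Malcev completion, and $\sigma$ extends to the completion. The element $\exp(\sum_i\log x_i)$ is fixed by $\sigma$. Some power of it, with exponent $t>0$, lies in $F/F_{m+1}$. This power has all exponent sums equal to $t$.
\end{proof}

\subsection{Automorphisms of finite order}
\begin{lma}\label{lmaIA}
An automorphism $\tau$ of $F/F_{m+1}$ which has finite order and acts trivially on the abelianization is the identity.
\end{lma}
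\begin{proof}
The automorphism acts trivially on each $F_j/F_{j+1}$. Suppose that it is the identity modulo $F_j$, where $2\le j\le m$. Then $\tau(y)\equiv yz$ modulo $F_{j+1}$, with $z\in F_j$, and so $\tau^a(y)\equiv yz^a$ for all $a>0$. Since $F_j/F_{j+1}$ is torsion free, $z\in F_{j+1}$. The lemma follows by induction.
\end{proof}

\section{The complement of an orbit}
\noindent
In this section, $X$ is a closed connected oriented $n$-manifold with $n\ge2$, and $g$ is a homeomorphism of $X$ of finite order. It may reverse orientation. We fix a topologically embedded closed connected oriented $n$-manifold $V\subset X\times\R^2$ of degree $r$. We assume that $g^pV=V$ and that the sets $V_i=g^iV$, $0\le i<p$, are pairwise disjoint.

\subsection{The group of the complement}\label{secgroup}
\noindent
Choose a closed disk $D\subset\R^2$ such that $X\times\operatorname{int}D$ contains all $V_i$, and a point $*\in\partial D$. Let $C$ be the complement of $\bigcup_iV_i$ in $X\times\R^2$. Let $\widehat C$ be obtained from $C$ by attaching a cone to $X\times\{*\}$. Define
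$$
\Gamma=\pi_1(\widehat C),
$$
with the cone point as base point. Since $g$ fixes that point, it acts on $\Gamma$ as an automorphism of finite order.

\begin{lma}\label{lmahom}
The space $\widehat C$ is connected and $H_1(\Gamma)=A_0\oplus\dots\oplus A_{p-1}$, where $A_i\cong\Z$ and $gA_i=A_{i+1}$. If $H_1(V)=0$, then $H_2(\Gamma)=0$.
\end{lma}
\begin{proof}
Write $Z=X\times\R^2$. Since $H_*(Z,X\times\{*\})=0$, the exact sequence of a triple and the Mayer--Vietoris sequence give isomorphisms
$$
\widetilde H_j(\widehat C)\cong H_j(C,X\times\{*\})\cong H_{j+1}(Z,C)
\cong\bigoplus_iH_{j+1}(Z,Z-V_i),
$$
which commute with $g$. The sets $V_i$ are compact and locally contractible, so Alexander duality gives
$$
H_{j+1}(Z,Z-V_i)\cong H^{n+1-j}(V_i)\cong H_{j-1}(V_i).
$$
The cases $j=0,1$ prove the first statement. If $H_1(V)=0$, then $H_2(\widehat C)=0$. This group maps onto $H_2(\Gamma)$.
\end{proof}

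\begin{lma}\label{lmabdry}
There is an element $b\in\Gamma$ with $g(b)=b$ whose component in each $A_i$ is $\pm r$ times a generator.
\end{lma}
\begin{proof}
Let $W\subset\widehat C$ be the union of $X\times\partial D$ and the cone. By van Kampen's theorem, the projection $W\to\partial D$ which sends the cone to $*$ is an isomorphism on $\pi_1$. This projection is $g$-invariant, so $g$ acts trivially on $\pi_1(W)\cong\Z$. Let $b$ be the image in $\Gamma$ of a generator.

The component of $b$ in $H_2(Z,Z-V_i)$ is the class of a disk $\{x\}\times D$. Under duality this is the pullback to $V_i$ of a generator of $H^n(X)$. It is therefore $\pm r$ times a generator.
\end{proof}

\subsection{Nilpotent quotients}
\noindent
Choose $a\in\Gamma$ representing a generator of $A_0$, and define
$$
\theta\colon F\to\Gamma,\qquad\theta(x_i)=g^i(a),\quad0\le i<p.
$$
By Lemma~\ref{lmahom}, $\theta$ is an isomorphism on $H_1$. Hence it induces surjections $\theta_m\colon F/F_{m+1}\to\Gamma/\Gamma_{m+1}$.

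\begin{dfn}
The manifold $V$ is \emph{$m$-spherical} if $\Gamma/\Gamma_{m+1}\cong F/F_{m+1}$ or, equivalently, if $\theta_m$ is an isomorphism.
\end{dfn}

\begin{prp}\label{prpstall}
If $H_1(V)=0$, then $V$ is $m$-spherical for every $m$.
\end{prp}
\begin{proof}
Stallings' theorem \cite[Theorem 3.4]{St} states that a homomorphism which is bijective on $H_1$ and surjective on $H_2$ induces isomorphisms of all lower central quotients. By Lemma~\ref{lmahom} it applies to $\theta$.
\end{proof}

\begin{prp}\label{prpbound}
If $V$ is $m$-spherical and $r\ne0$, then $m<p^{\nu(r)+1}$.
\end{prp}
\begin{proof}
The automorphism $g^p$ preserves each $A_i$ and fixes the component of $b$ in it, which is nonzero. So it acts trivially on $H_1(\Gamma)$. By Lemma~\ref{lmaIA} it acts trivially on $\Gamma/\Gamma_{m+1}$. It follows that $g\theta_m=\theta_m\sigma$. Thus $\theta_m^{-1}(b)$ is fixed by $\sigma$, and its exponent sums equal $\pm r$. Apply Lemma~\ref{lmafix}.
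\end{proof}

\section{Separating a bounded number of points}
\noindent
In this section we construct the functions which are used to embed a covering over a small number of balls at a time.

\subsection{Cubes of configuration spaces}
\noindent
For a finite set $W$, let $I^W=[0,1]^W$ and let $\partial_0I^W$ be the set of points with some coordinate equal to $0$. Let $B$ be a union of faces of $I^W$. A \emph{separating family} on $B$ consists of continuous maps
$$
\Psi_a\colon\{v\in B:v_a=1\}\to\R^2,\qquad a\in W,
$$
such that $\Psi_a(v)\ne\Psi_{a'}(v)$ whenever $a\ne a'$ and $v_a=v_{a'}=1$.

\begin{lma}\label{lmaext}
Every separating family on $\partial_0I^W$ extends to a separating family on $I^W$.
\end{lma}
\begin{proof}
This is clear if $|W|\le1$, so let $|W|\ge2$. For $T\subset W$, let $E_T$ be the space of injections $T\to\R^2$. The nerve of the poset $\{T':T\subset T'\subset W\}$ is the face of $I^W$ on which $v_a=1$ for all $a\in T$. The spaces of separating families on $I^W$ and on $\partial_0I^W$ are therefore the standard (Bousfield--Kan) models of
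$$
\holim_{T\subset W}E_T\simeq E_W
\qquad\text{and}\qquad
\holim_{T\subsetneq W}E_T.
$$
The restriction map between them is a fibration. It suffices to show that it is surjective on $\pi_0$. We recall the standard proof that it is 1-connected.

Fix $a\in W$ and put $W'=W-\{a\}$. The maps $E_{T\cup\{a\}}\to E_T$, $T\subset W'$, are fibrations \cite{FN}. Their fibers over a point $y\in E_{W'}$ form the cube $T\mapsto\R^2-y(T)$. This cube is strongly cocartesian and its maps are 1-connected. By the higher Blakers--Massey theorem \cite[Theorem 2.3]{G}, a strongly cocartesian cube whose initial maps are $k_i$-connected is $(1+\sum(k_i-1))$-cartesian. So the cube of fibers is 1-cartesian for every $y$. Hence the cube $T\mapsto E_T$ is 1-cartesian \cite[Proposition 1.18]{G}.
\end{proof}

\subsection{An equivariant separating function}
\noindent
Let $G$ be a finite group, acting on $\R^G$ by $(hv)_g=v_{gh}$. Let $B_k\subset I^G$ be the set of points with at most $k$ nonzero coordinates.

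\begin{prp}\label{prppsi}
If every prime divisor of $|G|$ exceeds $k$, then there is a smooth map $\psi\colon\R^G\to\R^2$ such that
$$
\psi(v)\ne\psi(hv)\qquad\text{whenever }v\in B_k,\ h\ne1,\ v_1=v_h=1.
$$
\end{prp}
\begin{proof}
The set $B_k$ is the union of the cubes $I^W$ with $|W|\le k$, and $h$ takes $I^W$ to $I^{Wh^{-1}}$. The stabilizer of a nonempty set $W$ has order dividing both $|W|$ and $|G|$. It is thus trivial when $|W|\le k$.

We construct a separating family on $B_k$ with $\Psi_g(hv)=\Psi_{gh}(v)$ by induction on $|W|$. For one set $W$ in each orbit, extend the family from $\partial_0I^W$ to $I^W$ by Lemma~\ref{lmaext}. Then use the formula to define it on the other cubes of the orbit.

Extend $\Psi_1$ to a continuous map $\psi$ on $\R^G$. If $v\in B_k$ and $v_1=v_h=1$, $h\ne1$, then $\psi(hv)=\Psi_h(v)\ne\Psi_1(v)=\psi(v)$. These inequalities concern compact sets, so they persist for a close smooth approximation of $\psi$.
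\end{proof}

\section{Linking of double curves}\label{seclk}
\noindent
In this section we define $\lambda_g$ precisely and prove Theorem~\ref{thmlk}.

\subsection{Definition and invariance}
\noindent
Let $Y$ and $g$ be as in that theorem. For a smooth map $f\colon S^3\to Y$, put
$$
c_j=\{(x,y)\in S^3\times S^3:f(x)=g^jf(y)\},\qquad j=1,2.
$$
We call $f$ \emph{generic} if these sets are cut out transversally and the equations $f(x)=gf(y)=g^2f(z)$ have no solution. Since $g$ has no fixed points, the points $x,y,z$ in any of these equations are distinct. Multijet transversality therefore shows that generic maps are dense. For generic $f$, the $c_j$ are closed oriented 1-manifolds whose first projections are disjoint cycles in $S^3$. Let $\lk_g(f)$ be the linking number of these cycles, and let $\lambda_g(f)$ be its residue modulo 3.

\begin{lma}\label{lmainv}
If $f_0$ and $f_1$ are homotopic generic maps, then $\lambda_g(f_0)=\lambda_g(f_1)$.
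\end{lma}
\begin{proof}
Choose a generic homotopy $f_t$. The curves $c_1$ and $c_2$ sweep out two oriented surfaces mapped to $S^3\times[0,1]$. Their intersection number is $\pm(\lk_g(f_1)-\lk_g(f_0))$. Up to a universal sign, it is also the intersection number of the map
$$
\Theta\colon(S^3)^3\times[0,1]\to Y^3,\qquad
\Theta(x,y,z,t)=(f_t(x),gf_t(y),g^2f_t(z)),
$$
with the diagonal $\Delta\cong Y$.

Let $\Z_3$ act on the source by $(x,y,z,t)\mapsto(y,z,x,t)$, and on the target by $(u,v,w)\mapsto(g^{-1}v,g^{-1}w,g^{-1}u)$. Then $\Theta$ is equivariant and $\Delta$ is invariant. The actions preserve the orientations of the source, the target and $\Delta$, since the group has odd order. The action on the finite set $\Theta^{-1}(\Delta)$ is free, since $x,y,z$ are distinct there. So the intersection points come in triples of equal sign.
\end{proof}

If $f$ projects to a topological embedding in $Y/\langle g\rangle$, then $f(S^3)$ is disjoint from its other translates. The same holds for a close smooth approximation, for which $c_1$ and $c_2$ are empty. Hence $\lambda_g(f)=0$.

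\subsection{The covering of a lens space}
\noindent
Let $\omega=e^{2\pi i/3}$ and let $g$ act on $S^3\subset\C^2$ as multiplication by $\omega$. The lift of the covering to $Y=S^3\times\C$ is homotopic to
$$
f(z_1,z_2)=\bigl((z_1,z_2),\,z_1+\bar z_2\bigr).
$$
The first projection of $c_j$ is given by the equation
$$
(1-\omega^{-j})z_1+(1-\omega^j)\bar z_2=0,
\qquad\text{that is,}\qquad\bar z_2=\omega^{-j}z_1.
$$
For $j=1,2$ these are two disjoint great circles, cut out transversally. They form a Hopf link, so $\lambda_g(f)=\pm1$. This completes the proof of Theorem~\ref{thmlk}.\qed

\section{Proofs}
\noindent
The remaining statements of Section 2 are proved here.

\subsection{Proofs of Theorem~\ref{thmBU} and Corollary~\ref{corcov}}\label{pfBU}
\noindent
Suppose that $V$ is not $G$-invariant. Since $G$ is generated by its elements of prime power order, one of these, say $h$, moves $V$. The orbit of $V$ under $\langle h\rangle$ has $p^a$ elements for some prime $p$ and some $a\ge1$. Put $g=h^{p^{a-1}}$. Then $g^pV=V$, and $V,gV,\dots,g^{p-1}V$ are distinct, hence pairwise disjoint.

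The manifold $V$ is orientable since $H_1(V)=0$. By Proposition~\ref{prpstall} it is $m$-spherical for all $m$. As its degree is nonzero, this contradicts Proposition~\ref{prpbound}. The theorem follows.

For the corollary, let $X\to M$ be the universal covering in the first case and $q$ itself in the second. Let $G$ be its deck group. Suppose that $f$ is a topological embedding homotopic to $q$. The preimage of $f(V)$ in $X\times\R^2$ is the pullback of $X\to M$ along $f$, which is isomorphic to the pullback along $q$. It therefore consists of $\deg q>1$ disjoint copies of $X$, each of degree $\pm1$, and $G$ permutes them transitively. Since $H_1(X)=0$, this contradicts Theorem~\ref{thmBU}.\qed

\subsection{Proof of Theorem~\ref{thmTk}}\label{pfTk}
\noindent
Give $X$ a $G$-invariant Riemannian metric. Choose $\delta>0$ such that distinct points of an orbit are more than $3\delta$ apart. Fix a cover of $X$ by open sets of diameter less than $\delta$. Let $\mathcal O_k'\subset\mathcal O_k$ consist of the sets each of whose components lies in a member of the cover. By \cite[Section 3]{W}, replacing $\mathcal O_k$ by $\mathcal O_k'$ does not change the weak homotopy types of the homotopy limits in Section~\ref{secorder}.

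A point of $\holim_{\mathcal O_k'}\Emb(-,M\times\R^2)$ assigns to each chain $U_0\subset\dots\subset U_j$ a map $\Delta^j\to\Emb(U_0,M\times\R^2)$, compatibly with faces and degeneracies. To construct one, choose for each $U\in\mathcal O_k'$ a smooth function $w_U\colon X\to[0,1]$ which equals $1$ on $\overline U$ and vanishes outside the $\delta$-neighborhood of $U$. For a chain as above and $t=(t_0,\dots,t_j)\in\Delta^j$, put
$$
w_t=\sum_it_iw_{U_i},\qquad
v_t(x)=\bigl(w_t(gx)\bigr)_{g\in G},\qquad
f_t(x)=\bigl(q(x),\psi(v_t(x))\bigr),
$$
where $\psi$ is given by Proposition~\ref{prppsi}.

The function $w_t$ vanishes outside the $\delta$-neighborhood of $U_j$, which meets each orbit in at most $k$ points. Hence $v_t(x)\in B_k$. Moreover, $v_t(hx)=hv_t(x)$ and $w_t=1$ on $\overline U_0$. If $x$ and $hx$ are distinct points of $\overline U_0$, then the coordinates of $v_t(x)$ indexed by $1$ and $h$ are equal to $1$, and so $f_t(x)\ne f_t(hx)$. Thus $f_t$ is an immersion which is injective on the compact set $\overline U_0$. It restricts to an embedding of $U_0$.

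The formula for $f_t$ is compatible with faces and degeneracies, so it defines a point of the homotopy limit. Scaling the second coordinate to $0$ joins its image in $\holim_{\mathcal O_k'}\Map(-,M\times\R^2)$ to the point defined by $q$.\qed

\subsection{Proof of Theorem~\ref{thmmain}}\label{pfmain}
\noindent
The first assertion follows from Theorem~\ref{thmTk}, since $\R^2$ embeds in $T^2$.

Suppose that $r[f]$ contains a topological embedding. Lift it to the universal cover $S^n\times\R^2$. The lift has degree $\pm r$, and it is disjoint from its translates under the nontrivial elements of $\Z_p$. By Theorem~\ref{thmBU}, $r=0$.\qed

\begin{rmk}
Theorem~\ref{thmTk} and Corollary~\ref{corcov} give further maps which are unobstructed to order $k<p$ and not homotopic to topological embeddings. For any $n\ge4$, even or odd, one may take the universal covering of a closed $n$-manifold with fundamental group $\Z_p$. The target may also be aspherical. For $p>7$, the subgroup $\Z_p$ of the circle acts freely on the Brieskorn homology sphere $\Sigma=\Sigma(2,3,7)$, and one may take $\Sigma\to(\Sigma/\Z_p)\times T^2$. An embedding in this homotopy class would lift to $(\Sigma/\Z_p)\times\R^2$.
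\end{rmk}

\subsection{Proof of Theorem~\ref{thmgeom}}\label{pfgeom}
\noindent
Let $K$ be the kernel of $\Pi\to\Isom(P)$. Since $\Isom(S^n)$ is compact, $K$ is finite and the image of $\Pi$ is discrete.

If $K\ne1$, lift a topologically embedded sphere to $S^n\times P$. The lift is disjoint from its translates under the nontrivial elements of $K$. By Theorem~\ref{thmBU} it has degree zero, so it is null-homotopic.

If $K=1$, there is an open disk in $P$ which is disjoint from its other translates. Hence $S^n\times\C$ embeds in $N$, inducing an isomorphism on $\pi_n$. Regard $S^n$ as the unit sphere in $\C\times\R^{n-1}$. For $r\ge1$, the hypersurface $\{(z,y):|z|^{2r}+|y|^2=1\}$ is diffeomorphic to $S^n$, and
$$
(z,y)\mapsto\bigl((z^r,y),z\bigr)
$$
embeds it in $S^n\times\C$ with degree $\pm r$. Reversing its orientation gives the other sign. A small sphere represents zero.\qed

\subsection{Proof of Theorem~\ref{thmnil}}\label{pfnil}
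\noindent
The divisibility is Proposition~\ref{prpbound}. To construct $V$, we use the space introduced by Orr \cite{O}. Let $Q=F/F_{m+1}$ and let $K=BQ$ be the bar construction. Let $E$ be obtained from $K$ by attaching 2-cells $e_i$ along the loops $x_i$. It is simply connected. The group $G=\Z_p=\langle g\rangle$ acts on $(E,K)$ through $\sigma$, fixing the base point.

Let $H$ be the homotopy fiber of $K\to E$ and put $\Phi=\Omega H$. We identify $\Phi$ with the space of based maps $(D,\partial D)\to(E,K)$. The multiplication of loops in $\Phi$ is $G$-equivariant. The \emph{degree} of a point of $\Phi$ is its degree on the cell $e_0$.

\emph{Step 1: an invariant component of nonzero degree.} We have $\pi_0\Phi=\pi_2(E,K)$. The boundary map $\pi_2(E,K)\to Q$ has central kernel, so $\pi_0\Phi$ is nilpotent of class at most $m+1$. Sending $x_i$ to the characteristic map of $e_i$ thus defines an equivariant homomorphism $F/F_{m+2}\to\pi_0\Phi$. Lemma~\ref{lmaexist} gives the required component.

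\emph{Step 2: an equivariant map $X\to\Phi$ of nonzero degree.} For $j\ge1$, the map $\pi_{j+2}(E)\to\pi_{j+2}(E,K)=\pi_{j+1}(H)$ is onto, since $K$ is aspherical. As $E$ is simply connected, $\pi_1(H)$ acts trivially on $\pi_{j+1}(H)$. Therefore, when the components of $\Phi$ are identified by translation, the $p^{\rm th}$ power map of $\Phi$ induces multiplication by $p$ on $\pi_j$.

By Step 1, the 1-skeleton of $EG$ maps equivariantly to a component of nonzero degree. Suppose that such a map $s$ is defined on the $j$-skeleton, $j\ge1$. Its obstruction class lies in $H^{j+1}(G;\pi_j\Phi)$, which is annihilated by $p$. The obstruction class of the pointwise power $s^p$ is thus zero. After a change on the $j$-cells, $s^p$ extends equivariantly over the $(j+1)$-skeleton, and its degree is still nonzero. Continue up to the $n$-skeleton, and compose with an equivariant map from $X$ to this skeleton.

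\emph{Step 3: the submanifold.} We now have an equivariant map $h\colon X\times D\to E$ which takes $X\times\partial D$ to $K$ and $X\times\{*\}$ to the base point. Make $h$ transverse to the center of $e_0$, and alter it equivariantly over the other cells $e_i$. Let $V$ be the preimage of this center. It is a closed oriented submanifold of nonzero degree. Its translates are the preimages of the other centers, so they are disjoint from it.

Define $\Gamma$ as in Section~\ref{secgroup}, although $V$ may be disconnected. The complement of the centers in $E$ retracts onto $K$, so $h$ induces an equivariant homomorphism $\varphi\colon\Gamma\to Q$. It takes the oriented meridians of $g^iV$ to conjugates of $x_i$. Thus $\varphi$ is onto on $H_1$, and hence onto, since $Q$ is nilpotent.

Suppose that $V$ is disconnected, and take meridians $a,a'$ of two components. Since $\varphi$ is onto, we can choose their basing paths so that $\varphi(a)=\varphi(a')$. Together these paths form an arc from one component to the other. As $n+2\ge4$, we may assume that it is embedded and disjoint from its other translates. Attach an oriented tube along this arc and along each translate. This preserves the degree, and it changes $\Gamma$ by adding the relations $g^i(a)=g^i(a')$. Hence $\varphi$ descends to the new group. After finitely many steps $V$ is connected.

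The composition of $\theta_m$ with the map induced by $\varphi$ is now a surjective endomorphism of $Q$, and therefore injective. Thus $\theta_m$ is an isomorphism, and $V$ is $m$-spherical.\qed

\end{document}
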